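\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{No-Scale Inflation from a Flux Superpotential Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No-scale derivations of Starobinsky inflation usually fix the other scalar fields by modifying the K\"ahler potential, and the simplest of them also tunes a ratio of couplings to flatten the potential. We show that neither step is needed in the seven-modulus supergravity of the $T^6/(\mathbb{Z}_2\times\mathbb{Z}_2)$ orientifold. Using only its tree-level K\"ahler potential and a cubic superpotential of generalized flux type, we obtain exactly the potential $V_0(1-e^{-x})^2$. The other thirteen real scalars are much heavier than the Hubble scale, from the vacuum to arbitrarily large $x$. A second cubic superpotential makes the volume modulus the inflaton, and gives the potential of $R+R^2$ gravity to any accuracy over any finite range. Both constructions survive small changes of the fluxes, and can be realized with quantized fluxes. They predict $n_s\simeq1-2/N_*$, with $r\simeq8/N_*^2$ and $12/N_*^2$, respectively. Our results concern the classical four-dimensional theory: tadpole conditions and Bianchi identities are not imposed.
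\end{abstract}

\section{Introduction}

Measurements of the cosmic microwave background (CMB) favour an inflaton potential with a plateau. The scalar tilt is $n_s\simeq0.965$ according to Planck~\cite{Planck}, rising to about $0.974$ when ACT and DESI data are added~\cite{ACT}, and the tensor-to-scalar ratio obeys $r<0.036$~\cite{BK}. The standard examples are the potentials
\begin{equation}
V=V_0\left(1-e^{-\sqrt{2/3\alpha}\,x}\right)^2 , \label{staro}
\end{equation}
where $x$ is canonically normalized and the reduced Planck mass is set to one. The case $\alpha=1$ is Starobinsky's $R+R^2$ model~\cite{Staro}, and other values of $\alpha$ were introduced in~\cite{ENO7,KLR}.

No-scale supergravity~\cite{CFKN} links such potentials to string compactifications~\cite{Witten}. The central result of the article by Ellis, Garcia, Nanopoulos and Olive~\cite{EGNO}, first obtained in~\cite{ENO6}, is that the K\"ahler potential $-3\ln(T+T^*-|\phi|^2/3)$ and a Wess-Zumino superpotential give (\ref{staro}) with $\alpha=1$. Two assumptions are involved. The couplings must obey $\lambda=\mu/3$, since any deviation produces terms that grow exponentially with $x$. Also, $T$ must be held fixed, which is achieved with quartic terms in the K\"ahler potential that have no known string origin. Stabilizing the moduli with string-derived ingredients without losing the plateau is difficult~\cite{DW}, and was left as an open problem in~\cite{EGNO}.

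Part of the difficulty is geometric. Slow-roll inflation driven by $F$-terms requires the holomorphic sectional curvature along the goldstino to be less than $2/3$, in the conventions of~\cite{Covi}, and the minimal no-scale geometry has exactly this value. Later models have therefore used corrected K\"ahler potentials or twisted matter fields (see~\cite{Review}), vector multiplets~\cite{FKR}, or $\alpha>1$ with specially designed superpotentials~\cite{RS}. The heterotic construction of~\cite{ANR} derives a potential with $\alpha=2/3$, but its recent analyses still require a separate mechanism to fix the dilaton~\cite{ANO}.

Generalized fluxes give every untwisted modulus of a toroidal orientifold a superpotential at tree level~\cite{STW,ACFI}. They admit stable de Sitter extrema~\cite{dCGM,DD}, and small-field slow-roll regions have been reported numerically in the isotropic truncation~\cite{Damian}. Starobinsky-like potentials have been obtained after adding an uplifting term~\cite{Blum1} or a separate inflaton sector~\cite{LLN}. The closest earlier work is that of Kallosh, Linde, Wrase and Yamada~\cite{KLWY}. There the fluxes, which satisfy the tadpole conditions and Bianchi identities, produce supersymmetric flat directions in the seven-modulus theory. The inflaton potential is then chosen by hand, through the K\"ahler metric of an extra nilpotent superfield. We know of no earlier model in which the flux superpotential alone provides the plateau, the exit to Minkowski space and the masses of all the other moduli.

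In this article we construct such models, and establish three results.
\begin{enumerate}
\item[(i)] There is a family of cubic flux superpotentials whose potential along a geodesic is exactly (\ref{staro}) with $\alpha=2/3$. The other thirteen real fields do not move, and their masses exceed the Hubble rate $H$ by any desired factor, uniformly along the infinite plateau (Sections~3 and~4).
\item[(ii)] There is a second family, with the volume modulus as inflaton and thirteen heavy fields, whose potential converges to (\ref{staro}) with $\alpha=1$ on any finite range (Section~5).
\item[(iii)] In neither family does flatness depend on a relation like $\lambda=\mu/3$, and both can be approximated arbitrarily well with quantized fluxes, for any $V_0$ (Section~6).
\end{enumerate}
These are statements about ${\cal N}=1$ supergravity. We do not claim a string vacuum, and we list in Section~8 what is missing for one.

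\section{The Scalar Potential of the Seven-Modulus Theory}

The untwisted moduli are the dilaton, three K\"ahler moduli and three complex-structure moduli. We write them as $\Phi_i=\phi_i+ib_i$ with $\phi_i>0$, and call the $b_i$ axions. At tree level
\begin{equation}
K=-\sum_{i=1}^7\ln(\Phi_i+\Phi_i^*) , \qquad
{\cal L}_{\rm kin}=\sum_i\frac{(\partial\phi_i)^2+(\partial b_i)^2}{4\phi_i^2} . \label{K}
\end{equation}
The duality-complete flux superpotential is a polynomial in the $i\Phi_i$ of degree at most one in each field, whose $2^7$ real coefficients are the fluxes~\cite{ACFI}. We use only the terms of degrees one and three, some of which are non-geometric. Up to an overall phase,
\begin{equation}
W=\sum_i c_i\Phi_i+\sum_{i<j<k}c_{ijk}\Phi_i\Phi_j\Phi_k , \qquad c_i,\,c_{ijk}\in\mathbb{R} . \label{class}
\end{equation}
With $W_i=\partial W/\partial\Phi_i$, the scalar potential is
\begin{align}
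V&=e^K\Big[\sum_i|2\phi_iW_i-W|^2-3|W|^2\Big]=\frac{P}{32\prod_i\phi_i} , \label{V}\\
P&={\rm Re}\Big[W^*\Big(W-\sum_i\phi_iW_i\Big)\Big]+\sum_i\phi_i^2|W_i|^2 . \label{P}
\end{align}
It is even under $b\to-b$. At $b=0$ it is therefore stationary in the axions, and its Hessian does not mix them with the $\phi_i$.

At $b=0$ it is useful to introduce $\D_i=2\phi_i\partial_i-1$. This operator multiplies a monomial by $+1$ if it contains $\phi_i$ and by $-1$ otherwise, so $\D_i^2=1$. Then $V=e^K[\sum_i(\D_iW)^2-3W^2]$, and
\begin{equation}
\phi_j\partial_jV=e^K\Big[\sum_{i\ne j}(\D_j\D_iW)(\D_iW)-2W\,\D_jW\Big] . \label{grad}
\end{equation}

Both of our models start by dividing the fields into two groups, $U_a$ and $\Phi_k$, and taking
\begin{equation}
W=h\cdot U+(g\cdot U)\,q , \qquad q=\tfrac12\sum_{k,l}Q_{kl}\Phi_k\Phi_l , \label{family}
\end{equation}
where $Q$ is symmetric with zero diagonal. We write $\one=(1,\dots,1)$ and normalize $\sum_ag_a=q(\one)=1$. We also define
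\begin{equation}
y=Q\one , \qquad \nu=|y|^2 , \qquad R=\sum_k(\phi_k\partial_kq)^2-\nu q^2 ,
\end{equation}
so that $\sum_ky_k=2$ and $R(\one)=0$. With $u_a={\rm Re}\,U_a$, equation (\ref{P}) gives
\begin{equation}
P|_{b=0}=\sum_au_a^2(h_a+g_aq)^2-2q\,(g\cdot u)(h\cdot u)+(g\cdot u)^2\left[(\nu-2)q^2+R\right] . \label{Psax}
\end{equation}
For $\phi_k=1+\xi_k$ and $v=Q\xi$ we have $\phi_k\partial_kq=(1+\xi_k)(y_k+v_k)$ and $q=1+y\cdot\xi+\xi\cdot v/2$. The terms of first and second order in $R$ are thus
\begin{align}
R_1&=2\sum_k\xi_k\left[y_k^2+(Qy)_k-\nu y_k\right] , \label{R1}\\
R_2&=|v|^2+\sum_k\left[(4y_k-\nu)\xi_kv_k+y_k^2\xi_k^2\right]-\nu(y\cdot\xi)^2 . \label{R2}
\end{align}

To find the axion masses we set all seven real parts equal to one, and define $\theta=\sum_ag_ab_a$, $\theta'=\sum_ah_ab_a$, $\ell=\sum_ky_kb_k$ and $\omega=\frac12\sum Q_{kl}b_kb_l$. Through second order,
\begin{align*}
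W&=\textstyle\sum_ah_a+1+i(\theta'+\theta+\ell)-\omega-\theta\ell , &
W_a&=h_a+g_a(1+i\ell-\omega) ,\\
W-\textstyle\sum_iW_i&=-2+i(\theta'-\theta-\ell) , &
W_k&=(1+i\theta)\big(y_k+i(Qb)_k\big) .
\end{align*}
The part of $P$ quadratic in the axions is therefore
\begin{equation}
P_{\rm ax}=\theta'^2+(\nu-1)\theta^2+(|g|^2-1)\ell^2+2\left[1-g\cdot(g+h)\right]\omega+|Qb|^2 . \label{Pax}
\end{equation}
Where $P$ and its gradient vanish, the Hessians of $P$ and $V$ differ by a positive factor. At such points (\ref{Psax}) and (\ref{Pax}) determine the stability of all fourteen fields.

\section{A Minkowski Valley with Thirteen Massive Fields}

We first take two fields $U_1,U_2$, call the other five $(X_1,X_2,Y_1,Y_2,Z)$, and consider
\begin{equation}
W_{\rm I}=U_1(2q-1)+U_2(2-q) , \qquad
Q=\frac1{12}\begin{pmatrix}
0&-24&39&-7&-8\\
-24&0&-7&39&-8\\
39&-7&0&-44&16\\
-7&39&-44&0&16\\
-8&-8&16&16&0
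\end{pmatrix} . \label{WI}
\end{equation}
This is of the form (\ref{family}) with $g=(2,-1)$ and $h=(-1,2)$, and
\begin{equation}
y=\tfrac13(0,0,1,1,4) , \qquad \nu=2 , \qquad Qy=\tfrac19(0,0,5,5,8) .
\end{equation}
Equations (\ref{Psax}) and (\ref{Pax}) become
\begin{align}
P|_{b=0}&=(u_1-qu_2)^2+4(u_2-qu_1)^2+(2u_1-u_2)^2R , \label{PI}\\
P_{\rm ax}&=\theta'^2+\theta^2+4\ell^2+|Qb|^2 . \label{PIax}
\end{align}
Since $(Qy)_k=2y_k-y_k^2$, we have $R_1=0$. Hence $V$ and its gradient vanish on the line
\begin{equation}
U_1=U_2=e^x , \qquad X_1=X_2=Y_1=Y_2=Z=1 . \label{line}
\end{equation}
By (\ref{K}), this line is a geodesic and $x$ is canonically normalized.

We next examine the Hessian at $x=0$. As $R$ is homogeneous, $\one$ lies in the kernel of $R_2$. Up to a multiple of $\one$, any displacement can be written $\xi=(a+a',\,a-a',\,a'',\,-a'',\,z)$, and (\ref{R2}) gives
\begin{equation}
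R_2=\tfrac89\left(36a^2+20az+3z^2\right)+\tfrac1{18}\left[(23a'+26a'')^2+253a''^2\right] .
\end{equation}
This is positive definite because $36\cdot3>10^2$. A null vector of the Hessian of (\ref{PI}) must then have $\xi\propto\one$. The first two squares in (\ref{PI}) further require $\delta q=0$ and $\delta u_1=\delta u_2$. Thus $\xi=0$, and the only massless direction among the real parts is $x$.

The axion form (\ref{PIax}) is also positive definite. Indeed, $\theta$ and $\theta'$ are independent, and $Q$ is invertible: its blocks that are even and odd under the simultaneous exchange $X_1\leftrightarrow X_2$, $Y_1\leftrightarrow Y_2$ have determinants $8/9$ and $-265/36$.

Finally, $W_{\rm I}$ is homogeneous of degree one in the $U_a$, so $V$ is invariant under a common rescaling of $U_1$ and $U_2$. The thirteen positive squared masses are therefore the same everywhere on (\ref{line}).

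Supersymmetry is broken along this valley. We have $\D_aW=0$ for the two $U_a$, whereas the other five ratios $\D_kW/W$ form the vector
\begin{equation}
F_0=y-\one=-\tfrac13(3,3,2,2,-1) , \qquad |F_0|^2=3 .
\end{equation}
Because the breaking is shared among five fields, the curvature along the goldstino is $2\sum_kF_{0k}^4/|F_0|^4=130/243$, below the bound of~\cite{Covi}.

\section{Exact Starobinsky-Like Inflation from a Cubic Superpotential}

We now lift the valley without bending it. Deforming Minkowski solutions is a familiar way to obtain positive energy~\cite{KLVW,ENNO}. We also use the observation that the field equations become linear in the fluxes once the $F$-terms are prescribed~\cite{DD}. Here those equations must hold along a whole line, with $W$ remaining cubic.

Consider
\begin{equation}
W=(U_1+U_2)\,{\cal A}+(U_1-U_2)\,{\cal B}+2\,{\cal C} , \label{Wex}
\end{equation}
where ${\cal A}$, ${\cal B}$ and ${\cal C}$ are multilinear in the other five fields. The first two contain terms of degrees zero and two, and ${\cal C}$ contains terms of degrees one and three, so $W$ belongs to the class (\ref{class}). We impose ${\cal A}(\one)=1$ and ${\cal B}(\one)={\cal C}(\one)=0$, and define at $\one$
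\begin{equation}
F_k=\D_k{\cal A} , \quad \beta_k=\D_k{\cal B} , \quad C_k=\D_k{\cal C} , \quad
M_{kl}=\D_k\D_l{\cal A} , \quad \Gamma_{kl}=\D_k\D_l{\cal C} \quad (k\ne l) .
\end{equation}
The diagonal entries of $M$ and $\Gamma$ are set to zero.

Put $s=e^{-x}$. On the line (\ref{line}) we have $W=2e^x$, $\D_aW=0$ and $\D_kW=2e^x(F+sC)_k$, so
\begin{equation}
V=\tfrac1{32}\left(|F+sC|^2-3\right) , \qquad m_{3/2}^2=e^K|W|^2=\tfrac1{32} . \label{Vline}
\end{equation}
By (\ref{grad}), $V$ is stationary in the five $\phi_k$ if $(M+s\Gamma-2)(F+sC)=0$, and in $u_1/u_2$ if $\beta\cdot(F+sC)=0$. These conditions hold for all $s$ when
\begin{equation}
MF=2F , \qquad \Gamma F=(2-M)C , \qquad \Gamma C=0 , \qquad \beta\cdot F=\beta\cdot C=0 . \label{cond}
\end{equation}

We need to know which data come from polynomials of the allowed degrees. The coefficient of $\Phi_k\Phi_l$ in ${\cal A}$ is $(M_{kl}+F_k+F_l+1)/4$, and the sum of these coefficients over $l\ne k$ must equal $\partial_k{\cal A}=(F_k+1)/2$. A polynomial ${\cal A}$ with given $F$ and $M$ therefore exists precisely when
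\begin{equation}
M\one=-F-(\sigma+2)\one , \qquad \sigma=\one\cdot F , \label{degA}
\end{equation}
its constant term being fixed by ${\cal A}(\one)=1$.

For ${\cal C}$, note that $\prod_{k\in I}\D_k$ multiplies the monomial $\prod_{l\in J}\Phi_l$ by $(-1)^{|I\setminus J|}$. Let $I$ run over the sixteen subsets of $\{1,\dots,5\}$ with at most two elements, and $J$ over the sixteen subsets of odd size. The resulting matrix of signs has orthogonal rows, because the symmetric difference of two distinct sets $I$ is neither empty nor the full set. Hence any $C$ and $\Gamma$ determine a unique odd multilinear polynomial vanishing at $\one$, whose quintic coefficient is $(\one\cdot C+\frac12\one^T\Gamma\one)/16$. We must require
\begin{equation}
2\,\one\cdot C+\one^T\Gamma\one=0 . \label{degC}
\end{equation}

The superpotential (\ref{WI}) corresponds to ${\cal A}=(1+q)/2$, ${\cal B}=3(q-1)/2$ and ${\cal C}=0$. It has $F=F_0$, $\beta=3y$ and $M=M_0$, with off-diagonal entries $2Q_{kl}-y_k-y_l+1$, and these data satisfy (\ref{cond}) and (\ref{degA}). The second and third conditions in (\ref{cond}) imply $C^T(M-2)C=0$, which restricts the direction in which we may deform. A suitable direction is
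\begin{equation}
n=(1,-1,-3,3,0) , \qquad M_0n=\left(-20,20,-\tfrac{40}3,\tfrac{40}3,0\right) , \qquad n^TM_0n=40=2|n|^2 .
\end{equation}
It is orthogonal to $\one$, $F_0$ and $y$. For a small parameter $\varepsilon$ we choose
\begin{equation}
\begin{gathered}
C=\varepsilon n , \qquad F=G-\varepsilon n , \qquad \sigma=-2-\sqrt{1-20\varepsilon^2} ,\\
G=\frac\sigma5\,\one+\sqrt{\frac{15-\sigma^2}6}\,\Big(F_0+\frac35\,\one\Big) .
\end{gathered} \label{choice}
\end{equation}
Then $|G|^2=3$, $G\cdot n=0$ and $\one\cdot F=\sigma$. Moreover,
\begin{equation}
|F+sC|^2-3=20\varepsilon^2(1-s)^2 , \qquad \sigma^2+4\sigma+|F|^2=0 . \label{ids}
\end{equation}
The conditions on $\beta$ are solved by
\begin{equation}
{\cal B}=\frac32(q-1)-\frac{3\,y\cdot G}{4G_1}\,(X_1X_2-1) ,
\end{equation}
whose last term vanishes at $\varepsilon=0$. Writing $\Gamma=\varepsilon\hat\Gamma$, we satisfy all the other conditions in (\ref{cond}--\ref{degC}) by solving, in turn, two linear systems:
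\begin{align}
M\one&=-F-(\sigma+2)\one , & MF&=2F , & n^TMn&=40 , \label{sysM}\\
\hat\Gamma n&=0 , & \hat\Gamma F&=(2-M)n , & \one^T\hat\Gamma\one&=0 . \label{sysG}
\end{align}

Each system has eleven equations for ten unknowns. In each, the symmetry of the matrix imposes one relation on the left-hand sides, namely $F\cdot M\one=\one\cdot MF$ and $F\cdot\hat\Gamma n=n\cdot\hat\Gamma F$. The right-hand sides obey these relations, by the second identity in (\ref{ids}) and the last equation in (\ref{sysM}), respectively. Each system is thus a linear map between ten-dimensional spaces, and it suffices to show that its kernel is trivial.

We check this at $\varepsilon=0$. With $\chi=(1,-1)$ and $i,j\in\{1,2\}$, any symmetric matrix $E$ with zero diagonal can be written
\begin{equation}
\begin{gathered}
E_{12}=e_1 , \qquad E_{34}=e_2 , \qquad E_{i,2+j}=p+\kappa\chi_i\chi_j+r_1\chi_i+r_2\chi_j ,\\
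E_{i5}=f_1+d_1\chi_i , \qquad E_{2+j,5}=f_2+d_2\chi_j .
\end{gathered}
\end{equation}
The $X_i$, $Y_j$ and $Z$ components of the vectors that we need are
\begin{align*}
E\one&=\big(e_1+2p+f_1+(2r_1+d_1)\chi_i,\;\; e_2+2p+f_2+(2r_2+d_2)\chi_j,\;\; 2f_1+2f_2\big) ,\\
-3EF_0&=\big(3e_1+4p-f_1+(4r_1-d_1)\chi_i,\;\; 2e_2+6p-f_2+(6r_2-d_2)\chi_j,\;\; 6f_1+4f_2\big) ,\\
En&=\big(-6r_2-(e_1+6\kappa)\chi_i,\;\; 2r_1+(3e_2+2\kappa)\chi_j,\;\; 2d_1-6d_2\big) .
\end{align*}
If $E\one=EF_0=0$, the terms in $\chi$ give $r_i=d_i=0$, the $Z$ components give $f_i=0$, and the rest give $e_i=p=0$. Then $n^TEn=-24\kappa$, so (\ref{sysM}) has trivial kernel. If instead $En=EF_0=0$, we find $r_i=d_i=0$ and
\[
e_1=-6\kappa , \quad e_2=-\tfrac23\kappa , \quad f_1=3e_1+4p , \quad f_2=2e_2+6p , \quad 24p=-9e_1-4e_2 .
\]
Then $\one^TE\one=68\kappa/3$, so (\ref{sysG}) also has trivial kernel.

The kernels remain trivial for small $\varepsilon$. Both systems therefore have unique solutions, analytic in $\varepsilon$, and these define a cubic superpotential $W_\varepsilon$ that tends to $W_{\rm I}$ as $\varepsilon\to0$. For example, the part that ends inflation is
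\begin{align}
{\cal C}=\frac\varepsilon8\Big\{&(X_1-X_2)\big[67Z(Y_1+Y_2)-65(1+Y_1Y_2)\big]\nonumber\\
+&(Y_1-Y_2)\big[19Z(X_1+X_2)-25(1+X_1X_2)\big]\Big\}+{\cal O}(\varepsilon^2) .
\end{align}

It remains to prove stability along the whole plateau. Away from the line we define $e^{2x}=u_1u_2$, and use as transverse coordinates $\zeta$ the thirteen quantities $\ln(u_1/u_2)$, $\ln\phi_k$ and $b_i/\phi_i$. The metric components in these coordinates do not depend on $x$. For any superpotential (\ref{class}) with no term containing $U_1U_2$, equation (\ref{V}) takes the form
\begin{equation}
V=V^{(0)}(\zeta)+s\,V^{(1)}(\zeta)+s^2\,V^{(2)}(\zeta) , \label{poly}
\end{equation}
with coefficients analytic in $\zeta$ and quadratic in the fluxes. The range $-\ln2\le x\le\infty$ is the compact interval $0\le s\le2$. At $\varepsilon=0$ the transverse Hessian is positive definite and independent of $s$, by Section~3. It therefore stays uniformly positive on this interval for small $\varepsilon$. The connection terms in the covariant mass matrix are proportional to $\partial_xV={\cal O}(\varepsilon^2)$, and do not alter this conclusion.

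Multiplying $W_\varepsilon$ by $\sqrt{32}\,m$, and using (\ref{Vline}) and (\ref{ids}), we obtain our first result. \emph{There are constants $\varepsilon_0,\mu_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, the potential is stationary in all thirteen directions transverse to the geodesic (\ref{line}), and on this geodesic}
\begin{equation}
V=20\,\varepsilon^2m^2\left(1-e^{-x}\right)^2 , \qquad m_{3/2}=m . \label{main}
\end{equation}
\emph{For all $x\ge-\ln2$, every transverse mass is at least $\mu_0m$.}

On the plateau $H^2=20\varepsilon^2m^2/3$, so the ratio of these masses to $H$ grows like $1/\varepsilon$. A trajectory whose energy density is below the plateau never reaches $x=-\ln2$, so the bound also covers the oscillations about the Minkowski vacuum. If $U_1$ and $U_2$ are complex-structure moduli, then the dilaton and the three K\"ahler moduli, and hence the volume, are exactly constant throughout.

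\section{The Starobinsky Potential for the Volume Modulus}

To obtain $\alpha=1$ we let the three K\"ahler moduli $T_a$ form the first group in (\ref{family}), and call the other four fields $X_1,X_2,Y_1,Y_2$. Writing $T_\pm=T_1\pm T_2$, and similarly for $X$ and $Y$, we take
\begin{align}
W_{\rm II}&=\tfrac23(T_++T_3)+\tfrac16(8T_3-T_+)\,q+\varrho\left(T_3X_-Y_-+T_-X_+Y_-+T_-X_-Y_+\right) , \label{WII}\\
q&=\tfrac14(1+\sqrt2)X_1X_2+\tfrac14(1-\sqrt2)Y_1Y_2+\tfrac18X_+Y_+ .
\end{align}
The term in $\varrho$ gives masses to differences of moduli, as in~\cite{KLWY}. The rest has $g=(-\frac16,-\frac16,\frac43)$ and $h=\frac23\one$. The components of $y$ are $(2+\sqrt2)/4$ for the $X_i$ and $(2-\sqrt2)/4$ for the $Y_j$, so $\nu=3/2$.

The theory is invariant under a simultaneous change of sign of $T_-$, $X_-$ and $Y_-$. On the locus where these odd fields vanish, $V$ is stationary in them and they do not mix with the even fields. The term in $\varrho$ vanishes there together with its first derivatives, so Section~2 applies to the even fields. For real $T_1=T_2=t$, $T_3=t_3$, $X_i=X$ and $Y_j=Y$, equation (\ref{Psax}) gives
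\begin{align}
P&=\tfrac49\left[3(t-t_3)^2+(q-1)(t-t_3)(t-4t_3)+(q-1)^2t_3(t+2t_3)\right]+\tfrac19(4t_3-t)^2R , \\
R&=\tfrac1{32}\left[(1+\sqrt2)X^2-2XY+(1-\sqrt2)Y^2\right]^2 .
\end{align}
Thus $V$ and its gradient vanish on the geodesic
\begin{equation}
T_1=T_2=T_3=t=e^{\sqrt{2/3}\,x} , \qquad X_i=Y_j=1 , \label{line2}
\end{equation}
on which $x$ is again canonical. Near $t=t_3=1$ the quadratic part of $P$ is
\begin{equation}
\tfrac43\left[(t-t_3)^2-(t-t_3)(q-1)+(q-1)^2\right]+\tfrac14(X-Y)^2 ,
\end{equation}
which is positive in the three even transverse directions. For the four even axions, (\ref{Pax}) gives
\begin{align}
P_{\rm ax}&=\theta'^2+\tfrac12\theta^2+\tfrac56\ell^2-3\omega+|Qb|^2\nonumber\\
&=\theta'^2+\tfrac12\theta^2+\big(1+\tfrac{\sqrt2}3\big)b_X^2+\big(1-\tfrac{\sqrt2}3\big)b_Y^2-\tfrac16b_Xb_Y .
\end{align}
This is positive definite, since $\theta=(4b_{T_3}-b_{T_1})/3$ and $\theta'=(4b_{T_1}+2b_{T_3})/3$ are independent.

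For the three complex odd fields, the last term of (\ref{WII}) is $\varrho$ times the non-degenerate quadratic form $X_-Y_-+2T_-Y_-+2T_-X_-$. By (\ref{P}), their Hessian is $\varrho^2$ times a positive-definite matrix, plus terms at most linear in $\varrho$. We fix $\varrho$ large enough to make it positive. Under a common rescaling of the $T_a$ we have $V\propto1/t$, so all thirteen transverse fields are massive everywhere on (\ref{line2}).

We now add $\delta\,W'$, with $W'$ in the class (\ref{class}) and $\delta$ small. On any compact range of $x$, the implicit function theorem gives a valley of non-degenerate transverse minima at distance ${\cal O}(\delta)$ from (\ref{line2}). The displacement changes the potential and the arc length only at order $\delta^2$. The first-order potential can thus be evaluated on (\ref{line2}), where $W_{\rm II}=3t$ and $\D_iW_{\rm II}=3tF_i$, with
\begin{equation}
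F_a=\left(-\tfrac23,-\tfrac23,\tfrac13\right) , \qquad F_k=\tfrac23y_k-1 , \qquad \textstyle\sum_kF_k=-\tfrac83 .
\end{equation}
A monomial $W'=\prod_{i\in J}\Phi_i$ containing $j$ of the $T_a$ contributes
\begin{equation}
2\delta\,e^K\Big[\sum_i\D_iW_{\rm II}\,\D_iW'-3W_{\rm II}W'\Big]=\frac{3\delta}{32}\Big(\frac13+\sum_{i\in J}F_i\Big)\,t^{\,j-2} . \label{first}
\end{equation}
With $\Sigma=X_++Y_+$, the terms $T_1T_2\Sigma$, $T_3$ and $\Sigma$ give $-5\delta/8$, $\delta/(16t)$ and $-\delta/(8t^2)$, respectively. This proves our second result. \emph{On any compact range of $x$, and for sufficiently small $\delta>0$, the superpotential}
\begin{equation}
W=W_{\rm II}-\delta\left[(T_1T_2+5)\,\Sigma+20\,T_3\right] \label{Wvol}
\end{equation}
\emph{has a valley with thirteen massive transverse fields, along which}
\begin{equation}
V=\frac{5\delta}8\left[\left(1-e^{-\sqrt{2/3}\,x}\right)^2+{\cal O}(\delta)\right] . \label{Vvol}
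\end{equation}
The error estimate holds for any fixed number of derivatives, and the transverse squared masses exceed $H^2$ by a factor of order $1/\delta$. The height $V_0$ is set by the overall scale of $W$. The residual vacuum energy is cancelled by an ${\cal O}(\delta)$ change in the coefficient $5$ in (\ref{Wvol}), on which it depends with non-zero slope. Unlike in Section~4, the estimate is not uniform as $x\to\infty$.

\section{Generic and Quantized Fluxes}

In the Wess-Zumino model, an arbitrarily small change of $\lambda/\mu$ destroys the plateau at large $x$. This does not happen to (\ref{main}).

The superpotentials (\ref{class}) with no term containing $U_1U_2$ form a space of dimension $37$, and (\ref{poly}) holds for all of them. Fix $\varepsilon$, and take any member of this space sufficiently close to $W_\varepsilon$. The implicit function theorem on $0\le s\le2$ gives an analytic curve $\zeta(s)$ of non-degenerate transverse minima. Its axionic components vanish, by local uniqueness and the symmetry $b\to-b$. The function $V(s,\zeta(s))$ is close to $V_0(1-s)^2$ together with its first two derivatives. It is therefore positive and decreasing at $s=0$, and its only critical point is a minimum near $s=1$. Since $d\zeta/dx=-s\,\zeta'(s)$, the arc length along the valley is $\hat x=x+{\cal O}(e^{-2x})$. Hence \emph{every superpotential in an open subset of the 37-dimensional space has an infinite stable plateau,}
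\begin{equation}
V=\hat V_0\left[1-a_1e^{-\hat x}+{\cal O}(e^{-2\hat x})\right] , \qquad \hat V_0>0 , \quad a_1>0 . \label{generic}
\end{equation}
The flatness follows from the absence of five fluxes, which leaves a rescaling symmetry of the $U_a$ at large $x$. Symmetries of this kind were proposed as an origin of plateaux in~\cite{Burgess}.

The model of Section~5 has a similar property. By (\ref{first}), every $W'$ without the monomial $T_1T_2T_3$ gives a first-order potential $v_0+v_1/t+v_2/t^2$. If this has an isolated minimum with zero energy, it is a perfect square, and becomes the Starobinsky potential after a shift of $x$. In both models, then, the only equality required of the non-zero fluxes is the usual cancellation of the cosmological constant. The hierarchy between $H$ and the transverse masses does confine the fluxes to a narrow open region.

We turn finally to flux quantization, which is our reason for keeping $W$ cubic. For any $\Lambda>0$, the superpotential
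\begin{equation}
W^{(\Lambda)}(\Phi)=\Lambda^{7/2}\,W(\Phi/\Lambda)
\end{equation}
has the potential $V(\Phi/\Lambda)$. Since $\Phi\to\Phi/\Lambda$ is an isometry, it describes the same physics with all seven moduli larger by the factor $\Lambda$. Its coefficients are $\Lambda^{5/2}c_i$ and $\Lambda^{1/2}c_{ijk}$, and both powers are positive because the degree is less than $7/2$. Flux scalings of this type are familiar from~\cite{DGKT}.

We round each coefficient of $W^{(\Lambda)}$ to the nearest multiple of the flux unit, which leaves vanishing coefficients at zero. After undoing the rescaling, the coefficients of $W$ have changed by ${\cal O}(\Lambda^{-1/2})$. We have shown that the valleys depend continuously on these coefficients. Therefore \emph{for any flux unit and any $V_0$, both models are approximated arbitrarily well by models with quantized fluxes}, and in the first model the form (\ref{generic}) is retained. The vacuum energy tends to zero as $\Lambda\to\infty$.

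\section{CMB Predictions and Multi-Field Effects}

In the model of Section~4 the inflaton follows a geodesic to which the gradient of $V$ is tangent. The linear equations for multi-field perturbations~\cite{SS} then do not mix the adiabatic mode with the transverse ones. The transverse squared masses receive field-space curvature corrections of order $\dot x^2={\cal O}(\varepsilon^2m^2)$, and so remain large. The single-field formulae therefore apply. In the deformed models, and in that of Section~5, the curvature of the valley tends to zero with the deformation, and the same formulae apply in this limit.

At leading order in the number of e-folds $N_*$, the standard results for (\ref{staro}) and (\ref{generic}) are~\cite{EGNO}
\begin{equation}
n_s\simeq1-\frac2{N_*} , \qquad r\simeq\frac{12\alpha}{N_*^2} , \qquad V_0\simeq\frac{18\pi^2\alpha A_s}{N_*^2} .
\end{equation}
For $N_*=55$ they give $n_s\simeq0.964$, with $r\simeq0.0026$ in the first model and $r\simeq0.0040$ in the second. In (\ref{main}), the measured amplitude $A_s=2.1\times10^{-9}$ requires $\varepsilon m\simeq2\times10^{-6}$.

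A larger tilt can be obtained in the second model from the cubic flux that we omitted. By (\ref{first}), adding $-10\gamma\delta\,T_1T_2T_3$ to (\ref{Wvol}) adds $\gamma t$ inside the bracket in (\ref{Vvol}). This has the same leading form as the well-known $R^3$ deformation of the Starobinsky model (see, e.g.,~\cite{ANO}). On the plateau $dN_*/dt\simeq3/(4+2\gamma t^2)$ and $n_s-1\simeq\frac43(\gamma t-2/t)$. To first order in $\gamma N_*^2$ we find
\begin{equation}
n_s\simeq1-\frac2{N_*}+\frac{64}{27}\gamma N_* ,
\end{equation}
so $\gamma=5\times10^{-5}$ raises the tilt to about $0.970$ for $N_*=55$.

\section{Summary and Prospects}

We have shown that the tree-level K\"ahler potential of seven toroidal moduli and a cubic flux superpotential suffice for Starobinsky-like inflation with a Minkowski exit and all the other moduli heavy. One family gives the $\alpha=2/3$ potential exactly, with the volume fixed. The other approaches the $R+R^2$ potential, with the volume as the inflaton. Neither needs the quartic K\"ahler terms or the tuned ratio of couplings of~\cite{EGNO}, or the nilpotent superfield of~\cite{KLWY}, and both are compatible with flux quantization.

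Several questions remain open. We have not imposed the tadpole conditions and Bianchi identities of~\cite{ACFI}, and the rounding in Section~6 requires very large fluxes, so a string embedding is not established. Our stability results are local and classical, and string corrections or towers of light states would presumably limit the length of the plateau. We have proved that small enough $\varepsilon$ and $\delta$ work, but have not computed their largest allowed values, which determine how far below the Planck scale the heavy fields can lie when $A_s$ has its observed value. Finally, the gravitino is heavier than the inflationary Hubble scale, so these models do not have low-energy supersymmetry.

The first of these questions is the most important. Since the plateau persists on an open set of fluxes, a concrete next step is to determine whether that set contains solutions of the quadratic consistency conditions, with admissible localized sources.

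\end{document}
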